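\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Bayesian Recovery of Image Boundaries of Arbitrary Topology\\
at the Exact Hausdorff and Volume Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A region in a $d$-dimensional image is observed through $n$ pixel intensities, which have one unknown distribution inside the region and another outside it. We prove a contraction theorem that controls the posterior inside a small window of the image by conditional prior odds alone. We use it to construct a prior with the following property. Let the true boundary be any closed $C^\alpha$ hypersurface, $\alpha>1$, and let $c_n$ be the Hellinger distance between the two distributions. Then the posterior recovers the topology of the region and contracts simultaneously at the rate $\{\log(nc_n^2)/(nc_n^2)\}^{\alpha/(\alpha+d-1)}$ in Hausdorff distance and at the rate $(nc_n^2)^{-\alpha/(\alpha+d-1)}$ in volume. Both rates are minimax up to constants. The prior uses no knowledge of $\alpha$, of $c_n$, of a reference point or of an ordering of the distributions, and $c_n$ may be within a logarithmic factor of $n^{-1/2}$. For star-shaped regions, a version of the prior gives the same conclusions for every $\alpha>0$.
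\end{abstract}

\section{Introduction}

Consider an image $(X_i,Y_i)_{i=1}^n$ with pixel locations $X_i\in T=[-1/2,1/2]^d$, $d\ge2$, and intensities
\begin{equation}\label{eq:model}
Y_i\mid X_i\sim\begin{cases} f_\xi & \text{if } X_i\in\Gamma,\\ f_\rho&\text{if } X_i\notin\Gamma,\end{cases}
\end{equation}
where $\{f_\phi:\phi\in\Theta\}$ is a parametric family. The region $\Gamma$ and the parameters $\xi,\rho$ are unknown, and the object of interest is $\partial\Gamma$. The error can be measured by the volume of the misclassified set, or by the Hausdorff distance between boundaries. A small error in volume still allows spurious islands and long spikes, so statements about the whole boundary require the second loss. For $\alpha$-smooth boundaries the classical minimax rates are $n^{-\alpha/(\alpha+d-1)}$ and $(\log n/n)^{\alpha/(\alpha+d-1)}$, respectively \cite{KT,MT}.

Li and Ghosal \cite[Theorem 3.1]{LG} derived posterior contraction in volume from global prior mass, sieve and entropy conditions. They assume that the region is star-shaped about a known point, and they separate $\xi$ from $\rho$ by a condition that is verified through an order restriction. Their random series priors ($d=2,3$) and their rescaled Gaussian process prior ($d=2$) adapt to $\alpha$ up to logarithmic factors. Syring and Martin \cite{SM} obtained the volume rate $(\log n/n)^{\alpha/(\alpha+1)}$ for a Gibbs posterior on planar star-shaped regions, without a parametric model for the noise. Kim and Ohn \cite{KO} treated piecewise smooth planar regions with a neural network estimator, again in volume and up to a logarithm. Related results are $L_1$ posterior rates for support boundaries \cite{RS}, and Hausdorff estimation of density level sets with Lipschitz boundaries \cite{SSN}. In regular models, logarithms were removed from adaptive rates in \cite{GZ,HRS}, and supremum norm contraction was studied in \cite{Cas,HRS}. The wavelet arguments used there rely on a quadratic expansion of the likelihood, which \eqref{eq:model} does not have.

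We make three contributions. The first is a local version of the general theorem of \cite{LG}. We use the posterior given the data outside a window as a prior for the data inside it. The resulting bound needs no entropy condition.

The second, which is the main result, is Theorem~\ref{th:main}. It gives a single adaptive posterior that attains both minimax rates, with no extra logarithm, in every dimension and with no upper limit on $\alpha$. The region may have any number of components, holes and handles, and the posterior recovers them. No order restriction is imposed, and the dependence on the contrast is optimal. We know of no earlier optimal Hausdorff contraction rate in model \eqref{eq:model}, and of no estimator with all of these properties.

The third consists of lower bounds. They show that the rates cannot be improved, and that the adaptive Gaussian process prior of \cite{LG} loses a power of $n$ in the uniform norm.

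Several ingredients are borrowed. Polynomial boundary pieces on a tree, coded from coarse to fine scales, come from wedgelets and surflets \cite{Don,CWBB}. Comparing a parameter with a local modification of itself is the idea behind the spike-and-slab analysis in \cite{HRS}. We also use the nested cells of \cite{Chr}, root-summable prior weights as in \cite{BC}, and the bounded test function of \cite{BB}.

Section~\ref{sec:model} states the assumptions. Section~\ref{sec:main} gives the general theorem, the prior and the rates. Section~\ref{sec:approx} collects approximation properties of the prior, and Section~\ref{sec:proofs} contains the proofs.

\section{Model and Notations}\label{sec:model}

Put $m=d-1$. We write $\lambda$ for Lebesgue measure and $d_H$ for Hausdorff distance. The pairs $(X_i,Y_i)$ are independent, $X_i$ has law $P_i$, and $\Lambda=\sum_iP_i$. Except in Theorem~\ref{th:local} we assume $\Lambda=n\lambda$. This covers both the completely random and the jittered design of \cite{LG}.

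The set $\Theta$ is open in a Euclidean space, the densities are positive, and $h^2(\phi,\phi')=\int(\sqrt{f_\phi}-\sqrt{f_{\phi'}})^2$. We assume the following.
\begin{itemize}
\item[(A0)] If $h(\phi_j,\phi)\to0$, then $\phi_j\to\phi$.
\item[(A1)] For each compact $K\subset\Theta$ there are $t_K\in(0,1]$ and $C_K\ge1$ such that $\int f_\phi^{1+t_K}f_{\phi'}^{-t_K}\le1+C_Kh^2(\phi,\phi')$ for $\phi,\phi'\in K$.
\item[(A2)] For some $C$, $h^2(\phi,\phi')\le C(1+R^C)\|\phi-\phi'\|^2$ whenever $\|\phi\|,\|\phi'\|\le R$.
\item[(B)] The prior of $\eta=(\xi,\rho)$ has a positive continuous density on $\Theta^2$, and $\Pi(\|\eta\|>R)\le CR^{-c}$ for some $C,c>0$.
\end{itemize}
Conditions (A2) and (B) are those of \cite{LG}, without the order restriction. Condition (A1) is an exponential moment form of their Kullback--Leibler condition. In a minimal regular exponential family with cumulant function $\mathsf k$ and natural parameter $\phi$, the logarithm of the integral in (A1) is $\mathsf k(\phi+t(\phi-\phi'))-(1+t)\mathsf k(\phi)+t\mathsf k(\phi')=O(\|\phi-\phi'\|^2)$ for small $t$, so (A1) holds. In particular (A0)--(A2) hold for all the families used in \cite{LG}: Bernoulli (parametrized by the logit), Poisson (root of the mean), exponential (log rate) and Gaussian ($\mu/\sigma$ and $\log\sigma$).

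True values carry the subscript $0$, and $\Delta=\Gamma\sd\Gamma_0$. The contrast, the effective sample size and the two rates are
\[
c_n=h(\xi_0,\rho_0),\qquad n_*=nc_n^2,\qquad
\epsilon_n=n_*^{-\frac{\alpha}{\alpha+m}},\qquad
\delta_n=\Big(\frac{\log n_*}{n_*}\Big)^{\frac{\alpha}{\alpha+m}}.
\]
Let $k=\lceil\alpha\rceil$. The $C^\alpha$ norm bounds the derivatives of order less than $k$, and the $(\alpha-k+1)$-H\"older constant of those of order $k-1$. We consider two classes of nonempty regions $\Gamma_0\subset(1-1/L)T$.
\begin{itemize}
\item {\it Star-shaped regions} $\mathcal S(\alpha,L)$, $\alpha>0$. Here $\Gamma_0=\{ty:y\in\mathbb S^m,\ 0\le t\le\gamma_0(y)\}$, with $\|\gamma_0\|_{C^\alpha}\le L$ and $\gamma_0\ge1/L$.
\item {\it General regions} $\mathcal M(\alpha,L)$, $\alpha>1$. Here $\Gamma_0=\{G\le0\}$, with $\|G\|_{C^\alpha(\R^d)}\le L$ and $|G|+\|\nabla G\|\ge1/L$.
\end{itemize}
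Every compact domain with $C^\alpha$ boundary in the interior of $T$, connected or not, belongs to some $\mathcal M(\alpha,L)$.

The parameters $\xi_0,\rho_0$ range over a compact $K_0\subset\Theta$. The constants $C,c>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d,\alpha,L,K_0$, the family and the prior specification.

\section{Posterior convergence}\label{sec:main}

\subsection{General theorem}

A {\it window} is a set $U\subset T$ with $P_i(U)\in\{0,1\}$ for all $i$. The whole image is a window. After conditioning on the design, every Borel set is a window, and $\Lambda$ counts pixels.

Let $\cF$ be a $\sigma$-field on the sample space of the prior for which the likelihood of the observations outside $U$ is measurable. It suffices that $\eta$ and $\Gamma\setminus U$ be $\cF$-measurable, and for $U=T$ the trivial $\sigma$-field will do. Let $K\ni\xi_0,\rho_0$ be compact, and let $\cN\subset K^2$ be a set of pairs with $h(\xi,\xi_0)\vee h(\rho,\rho_0)\le\zeta\le c_n/12$.

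\begin{theorem}\label{th:local}
Assume {\rm(A1)}, and let $\Pi$ be any prior. For $a,x>0$ put
\[
H=\{\eta\in\cN,\ c_n^2\Lambda(U\cap\Delta)\le a\},\qquad
z=x+t_K^{-1}\big[x+C_K\{4a+\zeta^2\Lambda(U)\}\big].
\]
Let the event $B$ and the number $b$ satisfy
\begin{equation}\label{eq:odds}
\Pi(B\mid\cF)\le e^b\,\Pi(H\mid\cF)\quad\text{almost surely.}
\end{equation}
{\rm(i)} If $b\le-z$, then $\E_0\Pi(B\mid X,Y)\le2e^{-x}$.

\noindent{\rm(ii)} Let $b\ge0$ and $B\subset\{\eta\in\cN\}$. Let $\mathcal W$ be a finite family of subsets of $U$, each with $c_n^2\Lambda(W)\ge700(z+b+\log|\mathcal W|)$. Then
\[
\E_0\Pi\big(B\cap\{\Lambda(W\cap\Delta)\ge\Lambda(W)/2\text{ for some }W\in\mathcal W\}\mid X,Y\big)\le3e^{-x}.
\]
\end{theorem}

For $U=T$, part (i) discards the complement of a sieve, and part (ii), applied to the sets $\Gamma'\sd\Gamma_0$ with $\Gamma'$ in a net of the sieve, gives a volume bound of the kind in \cite{LG}. We shall use windows in which $a$, $b$ and $z$ are only logarithmic.

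\subsection{A random series prior with local patches}\label{sec:prior}

The boundary is modelled as a graph over a random base surface. Its height is a finite random series, which is overwritten by a polynomial on a few cells. We first define a law $\pi_{N,A}$ for $A\ge1$ and $N\ge N_0$, where $N_0$ is a large constant. Let $r=r_N\downarrow0$ be a sequence specified below, and put $w=r/10$.

{\it Frames.} A frame consists of a base $M$, a map $\Psi$ and a range of heights. A function $\gamma$ on $M$ is always clipped to this range before it is turned into a region $\Gamma(\gamma)$.

The {\it radial prior} has one frame. Its base is $M=\mathbb S^m$, $\Psi(y,t)=ty$, the range is $[w,(1-w)/(2\|y\|_\infty)]$, and $\Gamma(\gamma)=\{ty:0\le t\le\gamma(y)\}$.

For the {\it general prior}, consider all compact domains $\Omega\subset(1-2r)T$, not necessarily connected, whose boundary is $C^\infty$ and has reach at least $r$. Let $d_\Omega$ be the signed distance to $\partial\Omega$, negative inside. By the Arzel\`a--Ascoli theorem, finitely many of these functions form a $w/4$-net for all of them, uniformly on $T$. Each member of the net gives a frame with base $M=\partial\Omega$, outer normal $\nn$, map $\Psi(y,t)=y+t\nn(y)$, range $[-3w,3w]$, and
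\[
\Gamma(\gamma)=\{d_\Omega\le-3w\}\cup\{\Psi(y,t):y\in M,\ -3w\le t\le\gamma(y)\}.
\]
One of these frames is drawn uniformly. For both priors, $\Gamma(\gamma)\subset(1-w)T$.

We let $r_N$ decrease so slowly that the following are at most $\log N$: the number $w^{-d-1}$, the number of frames, the areas of the bases, and the derivatives of order at most $1/r$ of the functions that represent a base over its tangent discs of radius $r/4$. This is possible because each of them is finite for fixed $r$.

{\it Cells.} Put $s_j=8^{-j}$. Let $j_0$ be the least $j$ with $s_j\le e^{-\sqrt{\log N}}$, and let $j_1$ be the largest $j$ with $Ns_j^m\ge1$. For $j_0\le j\le j_1$ fix a maximal $s_j$-separated set $Z_j\subset M$. Link each point of $M$ to a nearest point of $Z_{j_1}$, and each point of $Z_{j+1}$ to a nearest point of $Z_j$, breaking ties by a fixed order. The points whose chain reaches $y_Q\in Z_j$ at level $j$ form a cell $Q$ of level $j$. The cells form nested partitions $\cQ_j$, and $\cQ$ denotes the set of all cells. A point is within $8s_j/7$ of its ancestor of level $j$, and $1/4+1/7<1/2$. Hence
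\begin{equation}\label{eq:cell}
\{y\in M:\|y-y_Q\|<s_j/4\}\subset Q\subset\{y\in M:\|y-y_Q\|\le2s_j\}.
\end{equation}
On each cell of level $j_0$, and on all its descendants, we use the coordinate $u\in\R^m$ given by projection onto the tangent plane at the centre of that cell, with the centre as origin. We write $u_Q$ for the coordinate of $y_Q$. Since $s_{j_0}\ll r$, these charts distort distances by a factor of at most $2$. A cell of level $j$ therefore has area $\asymp s_j^m$, and $|\cQ|\lesssim N\log N$.

{\it Series.} For integers $1\le\ell\le\log N$, let $\cP_\ell$ be the set of polynomials in $u$ of degree at most $\ell$ whose coefficients lie in $N^{-1}\mathbb Z$ and have modulus at most $e^{\sqrt{\log N}}$. For $j_0<i\le j_1$ define $\beta_i$ by $Ns_i^{\beta_i+m}=1$. Let $\mathcal E_{i,\ell}$ be the set of expansions
\begin{equation}\label{eq:series}
g=\sum_{Q\in\cQ_{j_0}}\Ind_Q\,p_Q(u)+\sum_{j=j_0+1}^{i}s_j^{\beta_i}\sum_{Q\in\cQ_j}\Ind_Q\,p_Q\Big(\frac{u-u_Q}{2s_j}\Big).
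\end{equation}
In the first sum $p_Q\in\cP_\ell$. In the second, $p_Q$ has degree at most $\ell$ and integer coefficients in $[-\ell,\ell]$. Each expansion has probability $|\mathcal E_{i,\ell}|^{-2}\exp(-e^\ell s_i^{-m})$. The remaining probability, which is at least $1/2$, goes to $g=0$.

{\it Patches.} Independently, each cell receives at most one patch. The patch $(\ell,p)$, with $p\in\cP_\ell$, has probability $N^{-A}|\cQ|^{-2}|\cP_\ell|^{-4}$. Thus $P$ or more patches occur with probability at most $N^{-AP}$. We let $\gamma(y)$ be the value of the patch on the finest patched cell containing $y$, and $\gamma(y)=g(y)$ if there is no such cell. We call $g$ and the patch polynomials {\it labels}. A cell {\it inherits} the patch of its finest patched proper ancestor, or $g$ if there is none.

{\it Penalty.} For the general prior put
\[
V(\Gamma)=w^{-d-1}\lambda\big((\Gamma\sd\Omega)\cap\{|d_\Omega|>w\}\big),\qquad\Phi=N^{V(\Gamma)}.
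\]
For the radial prior put $V=0$ and $\Phi=1$. A {\it configuration} consists of $N$, a frame, a series and the patches. We obtain $\pi_{N,A}$ by multiplying the probabilities above by $e^{-\Phi}$ and normalizing. The normalizing constant is at least $1/(4e)$, as one sees from $g=0$ with no patches. The purpose of the penalty is to exclude frames whose range of heights just misses a small part of the true boundary.

{\it The joint prior.} Fix compact sets $K_q\subset\operatorname{int}K_{q+1}$, $q\ge1$, with union $\Theta$. Draw $\eta$ according to (B), and then draw a configuration from $\pi_{N,A}$. Here $N$ is the least power of $2$ that is at least $\max\{N_0,nh^2(\xi,\rho)\}$, and
\[
A=40\,C_K/t_K,\qquad K=K_{q+1},\qquad q=\min\{q'\ge1:\xi,\rho\in K_{q'}\}.
\]
For given $n$ there are finitely many configurations. Finally, we replace each clipped $\gamma$ by its local average on $M$ with a smooth nonnegative kernel. The radius of the kernel is at most $1/n$, and is so small that all regions stay in $T$ and the volumes by which they change sum to at most $n^{-2}$. Every draw of $\partial\Gamma$ is then a closed $C^\infty$ hypersurface.

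\subsection{Rate calculation}

\begin{theorem}\label{th:main}
Assume {\rm(A0)--(A2)} and {\rm(B)}. Let $\Pi$ be the general prior and $\mathcal C=\mathcal M(\alpha,L)$ with $\alpha>1$, or let $\Pi$ be the radial prior and $\mathcal C=\mathcal S(\alpha,L)$ with $\alpha>0$. There is a constant $C$ such that
\[
\E_0\Pi\Big(\lambda(\Gamma\sd\Gamma_0)\le C\epsilon_n,\ \ d_H(\partial\Gamma,\partial\Gamma_0)\le C\delta_n,\ \ \Gamma\text{ is ambient isotopic to }\Gamma_0\ \Big|\ X,Y\Big)\to1,
\]
uniformly over $\Gamma_0\in\mathcal C$ and $\xi_0,\rho_0\in K_0$ with $n_*^{m/(\alpha+m)}\ge\log n$. For the radial prior, the bound $C\delta_n$ also holds for $\|\gamma-\gamma_0\|_\infty$.
\end{theorem}

The condition on $n_*$ holds for every fixed contrast. It is the counterpart of the logarithmic lower bound imposed on the rate in \cite[Theorem 3.1]{LG}. For $d=2$, the Gaussian process bound in \cite{LG} is $c_n^{-2}(\log^2n/n)^{\alpha/(\alpha+1)}$, so for a vanishing contrast we also gain the factor $c_n^{2/(\alpha+1)}$ in volume. The next result, proved by the classical method of \cite{KT}, shows that nothing more can be gained.

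\begin{proposition}\label{pr:lower}
Assume {\rm(A1)}. Let $\xi_0,\rho_0\in K_0$ be known, with $n_*\to\infty$, and let $\mathcal C$ be either class, with $L$ large. For some $c>0$, all large $n$ and every estimator $\widehat\Gamma$,
\[
\sup_{\Gamma_0\in\mathcal C}\mathrm P_0\{\lambda(\widehat\Gamma\sd\Gamma_0)\ge c\epsilon_n\}\ge\tfrac12,\qquad
\sup_{\Gamma_0\in\mathcal C}\mathrm P_0\{d_H(\partial\widehat\Gamma,\partial\Gamma_0)\ge c\delta_n\}\ge\tfrac12.
\]
\end{proposition}

The global conditions of \cite{LG} do not imply the optimal uniform rate. The following effect is analogous to the one found for sieve priors under pointwise loss in \cite{AGR}.

\begin{proposition}\label{pr:gp}
Let $d=2$, assume {\rm(A0)--(A2)}, and fix $\xi_0\ne\rho_0$. Given a gamma distributed scale $\sigma$, let $\gamma$ be the centred Gaussian process on $\R/\mathbb Z$ with kernel $\exp\{-4\sigma^2\sin^2\pi(\omega-\omega')\}$. Let $\eta$ be independent of $\gamma$, with a positive continuous density near $\eta_0$. For $\alpha>0$ and $L$ large, there are $c>0$ and a sequence of true regions in $\mathcal S(\alpha,L)$ along which
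\[
\E_0\Pi\big(\|\gamma-\gamma_0\|_\infty\le c(n\log n)^{-\alpha/(\alpha+2)}\mid X,Y\big)\to0 .
\]
\end{proposition}

\begin{remark}
Our prior depends on $n$, and we make no claim that its posterior can be sampled efficiently. Regions that are not star-shaped and have $\alpha\le1$ are not covered, since our choice of frames relies on a continuous normal.
\end{remark}

\section{Approximation properties of the prior}\label{sec:approx}

In this section $\Gamma_0\in\mathcal C$, $N$ is large, and regions are taken before the final smoothing. Put $D_N=N^{m/(\alpha+m)}$, and let $J$ be the least integer with $Ns_J^{\alpha+m}\le\log N$. A frame is called {\it admissible} if $V(\Gamma_0)\le2$. The constants below do not depend on the frame.

\begin{lemma}\label{le:geom}
{\rm(a)} In an admissible frame, $\Gamma_0=\Gamma(\gamma_0)$ for a function $\gamma_0$ that stays at distance at least $w$ from the ends of the range of heights. It is $(\alpha\wedge1)$-H\"older with constant $C$ at distances up to $4s_{j_0}$. On each $Q\in\cQ_j$, it is within $Cs_j^\alpha$ of a polynomial in $u$ of degree at most $k$ with coefficients bounded by $(\log N)^C$.

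{\rm(b)} The general prior has an admissible frame in which $|\gamma_0|\le w/2$ and $M$ has area at most $C$.
\end{lemma}

The series gives the prior mass needed for the exact volume rate.

\begin{lemma}\label{le:mass}
For all $A\ge1$, $\pi_{N,A}\{\lambda(\Delta)\le CD_N/N\}\ge e^{-CD_N}$. Moreover, the square roots of $\bar\pi=\sup_{A\ge1}\pi_{N,A}$, summed over the configurations with given $N$, total at most $C\log N$.
\end{lemma}

A series of moderate cost may involve cells much smaller than $s_J$, but it looks $\alpha$-smooth at the scale $s_J$.

\begin{lemma}\label{le:label}
Fix $C_1$ and an admissible frame. Let $v$ be a patch polynomial, the zero function, or an element of $\mathcal E_{i,\ell}$ with $e^\ell s_i^{-m}\le C_1D_N$. On each cell of level $J$, the function $v-\gamma_0$ is within $Cs_J^\alpha$ of a polynomial of degree at most $k$, and its oscillation is at most $N^{-c}$. Here $C$ may depend on $C_1$.
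\end{lemma}

We shall also use the Remez inequality of \cite{BG}. If $p$ has degree at most $k$ and $S$ is a measurable subset of a ball $\mathbb B\subset\R^m$, then
\begin{equation}\label{eq:remez}
\sup_{\mathbb B}|p|\le(4m|\mathbb B|/|S|)^k\sup_S|p|.
\end{equation}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Write $\theta=(\eta,\Gamma)$. Let $R_{\rm out}(\theta)$ and $R(\theta)$ be the likelihood ratios, relative to the truth, of the observations outside and inside $U$. These two groups of observations are independent. Condition on the first group and put $d\mu=R_{\rm out}\,d\Pi$. Since $R_{\rm out}$ is $\cF$-measurable, \eqref{eq:odds} gives $\mu(B)\le e^b\mu(H)$. We may assume that $\mu(H)>0$.

For $\theta\in H$, the Hellinger distance between the true and the proposed intensity law is at most $\zeta$ off $\Delta$ and at most $2c_n$ on $\Delta$. By (A1), $\E_0R^{-t_K}\le\exp[C_K\{4a+\zeta^2\Lambda(U)\}]$. Jensen's and Markov's inequalities then give $\int_HR\,d\mu\ge e^{x-z}\mu(H)$ with probability at least $1-e^{-x}$. By Fubini's theorem, every test $\psi$ based on the data in $U$ satisfies
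\begin{equation}\label{eq:basic}
\E_0\Pi(B\mid X,Y)\le e^{-x}+\E_0\psi+e^{b+z-x}\sup_{\theta\in B}\E_\theta(1-\psi).
\end{equation}
Taking $\psi=0$ proves (i).

For (ii), let $\chi=(\sqrt{f_{\rho_0}}-\sqrt{f_{\xi_0}})/(\sqrt{f_{\rho_0}}+\sqrt{f_{\xi_0}})$. Then $|\chi|\le1$ and $\int\chi(f_{\rho_0}-f_{\xi_0})=c_n^2$, and the $L_2$ norm of $\chi$ under either true density is at most $c_n$. Suppose that a true density is replaced by one within Hellinger distance $\zeta$. The norm is then at most $c_n+\zeta$, and by the Cauchy--Schwarz inequality the mean of $\chi$ moves by at most $\zeta(2c_n+\zeta)\le c_n^2/4$.

Put $Z_i=\chi(Y_i)-\int\chi f_{\xi_0}$ if $X_i\in\Gamma_0$, and $Z_i=\int\chi f_{\rho_0}-\chi(Y_i)$ otherwise. Let $S_W=\sum_iZ_i\Ind\{X_i\in W\}$ and $v_W=c_n^2\Lambda(W)$. Then $\E_0S_W=0$, whereas $\E_\theta S_W\ge v_W/4$ if $\eta\in\cN$ and $\Lambda(W\cap\Delta)\ge\Lambda(W)/2$. In both cases the variance is at most $5v_W$ and the centred summands are bounded by $4$. By Bernstein's inequality, both errors of the test $\Ind\{S_W>v_W/8\}$ are at most $e^{-v_W/700}$. Now apply \eqref{eq:basic} to the event in (ii), with $\psi$ the maximum of these tests.
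\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
With probability at least $1-1/n$, no $X_i$ lies in a set changed by the final smoothing. The smoothing then has no effect on the posterior of $\eta$ and the configuration. We therefore work with the unsmoothed regions until the last paragraph. Call an event {\it negligible} if its posterior probability tends to zero in mean, uniformly over the true parameters. Put $D=n_*\epsilon_n$, so that $D\ge\log n$.

{\it Step 1: Volume rate and choice of frame.}
The ball $\|\eta-\eta_0\|\le1/n$ has prior mass at least $n^{-C}$, and $N\asymp n_*$ on it. Take this ball as $\cN$ in Theorem~\ref{th:local}, with $U=T$, $\cF$ trivial, $\zeta=C/n$, $a=CD$ and $x=D$. Lemma~\ref{le:mass} gives $\Pi(H)\ge e^{-CD}$. So there is a constant $C'$ such that all events of prior probability at most $e^{-C'D}$ are negligible. For $C$ large this applies to $\{\Phi>CD\}$, to $\{e^\ell s_i^{-m}>CD\}$ and to $\{\|\eta\|>e^{CD}\}$.

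There are $O(\log n)$ values of $N$, so $\sum\sqrt{\bar\pi}\lesssim\log^2n$ over all configurations. Hence the configurations with $\bar\pi<e^{-2CD}$ have prior mass $\lesssim e^{-CD}\log^2n$ and are negligible for $C$ large. The number of the others is $\lesssim e^{CD}\log^2n$.

Let $\phi_\theta(x)\in\{\xi,\rho\}$ be the parameter that $\theta$ assigns to the location $x$. The average squared Hellinger distance between the laws of the pairs $(X_i,Y_i)$ is
\[
d_n^2(\theta,\theta')=\int_Th^2(\phi_\theta(x),\phi_{\theta'}(x))\,dx .
\]
By (A2), the parameters not yet discarded are covered by $e^{CD}$ balls of $d_n$-radius $n^{-1/2}$. For a universal $c>0$ and every $\theta_1$, there is a test of $\theta_0$ against $\{d_n(\theta,\theta_1)\le c\,d_n(\theta_0,\theta_1)\}$ with both errors at most $\exp\{-cnd_n^2(\theta_0,\theta_1)\}$ \cite[Lemma 2]{GV}. Using the maximum of such tests in \eqref{eq:basic} shows that $\{nd_n^2(\theta,\theta_0)>CD\}$ is negligible for $C$ large.

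Suppose that $nd_n^2(\theta,\theta_0)\le CD$. The volumes of $\Gamma_0$ and $T\setminus\Gamma_0$ are bounded below, so each of $\xi_0,\rho_0$ is within Hellinger distance $\zeta=C\sqrt{D/n}$ of one of $\xi,\rho$. Since $\zeta/c_n=C\sqrt{\epsilon_n}\to0$, they are matched to different parameters, and $n_*/2\le N\le3n_*$. If $\xi_0$ were matched to $\rho$, the integrand of $d_n^2$ would be at least $c_n^2/4$ on $T\setminus\Delta$, and so $\lambda(T\setminus\Delta)\lesssim\epsilon_n$. This is impossible, because $T\setminus\Delta$ contains $T\setminus(1-w)T$, whose volume is at least $w\ge1/\log N$. So $\xi_0$ is matched to $\xi$, and the integrand is at least $c_n^2/4$ on $\Delta$. Outside a negligible event we therefore have
\begin{equation}\label{eq:E}
\begin{gathered}
h(\xi,\xi_0)\vee h(\rho,\rho_0)\le\zeta,\qquad\lambda(\Delta)\le C\epsilon_n,\qquad\Phi\le CD,\\
g=0\quad\text{or}\quad e^\ell s_i^{-m}\le CD.
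\end{gathered}
\end{equation}
This proves the volume rate. It also gives $V(\Gamma)\le1$, so that $V(\Gamma_0)\le1+C\epsilon_n\log N\le2$ and the frame is admissible.

{\it Step 2: Localization.}
By (A0), (A2) and the compactness of $K_0$, \eqref{eq:E} implies that $\|\eta-\eta_0\|\to0$ uniformly. The pair $(N,K)$ in the definition of the prior therefore takes a bounded number of values, and $\xi_0,\rho_0\in K$ for large $n$. Fix such a pair and an admissible frame. Let $E$ be the event that these are drawn and that \eqref{eq:E} holds. Let $\cN$ be the set of those $\eta$ that give this pair and satisfy the first inequality in \eqref{eq:E}. On $E$, Lemma~\ref{le:label} applies to every label.

Put $J'=J+\lceil3\log\log N\rceil$ and $\tau_j=\log N/(Ns_j^m)$. Then $j_0<J<J'<j_1$, and
\begin{equation}\label{eq:scales}
\tau_J\asymp s_J^\alpha\asymp\delta_n,\qquad Ds_J^m=o(\log N),\qquad s_{J'}\le s_J(\log N)^{-6}.
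\end{equation}
All frames together have at most $N$ cells of levels $J,\dots,J'$. We shall apply Theorem~\ref{th:local} a bounded number of times for each such cell, always with $x=2\log N$. The union of all the exceptional events is then negligible.

Let $Q$ be such a cell, of level $j$. Its window $U_Q$ consists of the points $\Psi(y,t)$ with $y\in Q$ and $t$ in the range of heights, so $\lambda(U_Q)\lesssim s_j^m$. For $\tau\le w$ define the slabs
\begin{align*}
W^+(Q,\tau)&=\{\Psi(y,t):y\in Q,\ 0<t-\gamma_0(y)\le\tau\},\\
W^-(Q,\tau)&=\{\Psi(y,t):y\in Q,\ -\tau<t-\gamma_0(y)\le0\}.
\end{align*}
They lie in $U_Q$ and have volume $\asymp\tau s_j^m$. If neither is contained in $\Delta$, then
\begin{equation}\label{eq:cross}
\inf_Q(\gamma-\gamma_0)<\tau\quad\text{and}\quad\sup_Q(\gamma-\gamma_0)>-\tau,
\end{equation}
both before and after clipping.

From now on we condition on the design, so that $\Lambda$ counts pixels. By Chernoff's bound, any fixed set $S$ satisfies
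\begin{equation}\label{eq:count}
n\lambda(S)/2-2\log N\le\Lambda(S)\le2n\lambda(S)+2\log N
\end{equation}
with probability at least $1-2N^{-2}$. We need this only for a bounded number of deterministic sets per cell, and may assume that it holds for all of them. In particular $\zeta^2\Lambda(U_Q)\le\log N$, by \eqref{eq:scales}.

A patch is {\it in} $Q$ if it sits on $Q$ or on a descendant of $Q$. Let $\cF_Q$ be generated by all the prior variables except the patches in $Q$ of the fixed frame. It determines $\eta$ and $\Gamma\setminus U_Q$. Given $\cF_Q$, the patches in $Q$ follow their product law, denoted by $\mathrm{pr}$, reweighted by $e^{-\Phi}$. Let $B\subset E$, and let $\omega^*$ be a fixed arrangement of patches in $Q$. Suppose that each point of $B$ has at least $P\ge0$ patches in $Q$, and that replacing its patches in $Q$ by $\omega^*$ leads into $H$ and raises $\Phi$ by at most $b_0$. Then \eqref{eq:odds} holds for $U_Q$ and $\cF_Q$, with
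\begin{equation}\label{eq:b}
b=b_0-PA\log N-\log\mathrm{pr}(\omega^*).
\end{equation}
If the replacement changes the region on a set of volume $\nu\lesssim s_J^m$, then $V$ changes by at most $\nu\log N$. So $\Phi$ rises by at most $CD(N^{\nu\log N}-1)\lesssim D\nu\log^2N$. By \eqref{eq:scales} we may take
\begin{equation}\label{eq:b0}
b_0=\log^3N\ \text{ in all cases},\qquad b_0=1\ \text{ if }\nu\lesssim s_J^m(\log N)^{-3}.
\end{equation}

For $Q\in\cQ_J$, let $\omega_Q$ be the arrangement with a single patch, placed on $Q$, whose polynomial lies in $\cP_k$ and is within $Cs_J^\alpha$ of $\gamma_0$ on $Q$. It exists by Lemma~\ref{le:geom}, after rounding coefficients. We have $\mathrm{pr}(\omega_Q)\ge N^{-C}$. The part of $U_Q$ that it misclassifies is deterministic and has volume $\lesssim\log N/N$. By \eqref{eq:count}, $\omega_Q$ leads into $H$ with $a=C\log N$, and then $z\lesssim\log N$.

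{\it Step 3: A crude local bound.}
Let $Q\in\cQ_J$, $\omega^*=\omega_Q$ and $b_0=\log^3N$. By \eqref{eq:b} and Theorem~\ref{th:local}(i), we may discard the part of $E$ with more than $\log^3N$ patches in $Q$. Next apply part (ii) with $B=E$, $b=2\log^3N$, and the slabs $W^\pm(Q',\tau_{J'}\log^3N)$ over the descendants $Q'$ of level $J'$. These slabs have $c_n^2\Lambda(W)\gtrsim\log^4N$, so we may assume that none of them is contained in $\Delta$. Their height is at most $N^{-c}$.

If there is no patch in $Q'$, then $\gamma$ is given by a single label on $Q'$. In that case \eqref{eq:cross} and the oscillation bound of Lemma~\ref{le:label} give $|\gamma-\gamma_0|\lesssim N^{-c}$ on $Q'$. The other cells $Q'$ have total area $\lesssim s_{J'}^m\log^3N$. Thus, up to a negligible event, $E$ may be replaced by its subset $E'$ on which
\begin{equation}\label{eq:crude}
\lambda(\Delta\cap U_Q)\le Cs_J^m(\log N)^{-3}\quad\text{for all }Q\in\cQ_J.
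\end{equation}

{\it Step 4: Sharp local bounds.}
Note that $\log N/N\asymp s_J^{m+\alpha}$. By \eqref{eq:b0} and \eqref{eq:crude}, on $E'$ we may take $b_0=1$ for every replacement after which the misclassified volume in the window is $\lesssim\log N/N$. Choose $\kappa>0$ so that $W^+(Q,\kappa\tau_j)\cup W^-(Q,\kappa\tau_j)$ has volume at most $\log N/N$ for $Q\in\cQ_j$. We claim that there are constants $P_0$ and $C_2$ such that the following hold on $E'$, outside a negligible event.
\begin{itemize}
\item[(a)] There are at most $P_0$ patches in each cell of level $J$.
\item[(b)] For $J\le j\le J'$ and $Q\in\cQ_j$, \eqref{eq:cross} holds with $\tau=C_2\tau_j$.
\item[(c)] For $J<j\le J'$ and $Q\in\cQ_j$, if the label $v$ inherited by $Q$ satisfies $\sup_Q|v-\gamma_0|\le\kappa\tau_j$, then there is no patch in $Q$.
\end{itemize}
For (a) and (b), use the windows of level $J$ and $\omega^*=\omega_Q$. Then \eqref{eq:b} gives $b\le(C-P)\log N$, and $z\lesssim\log N$. So (a) follows from Theorem~\ref{th:local}(i) with $P=P_0$ large. Statement (b) follows from part (ii) with $P=0$, because the slabs have $c_n^2\Lambda(W)\ge(cC_2-4)\log N$ and there are at most $2N$ of them.

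For (c), use the window $U_Q$ of the cell in question. Let $B$ be the part of $E'$ on which (c) fails for $Q$, and let $\omega^*$ be the empty arrangement, so that $\mathrm{pr}(\omega^*)\ge1/2$. After the replacement, $\Delta\cap U_Q$ lies in the union of the two slabs of height $\kappa\tau_j$. Since $c_n^2\le2$ and $n_*\le2N$, \eqref{eq:count} allows $a=8\log N$. Therefore
\[
z\le\{2+t_K^{-1}(2+33C_K)\}\log N\le37(C_K/t_K)\log N.
\]
With $P=1$, \eqref{eq:b} gives $b\le1+\log2-A\log N\le-z$, by the choice of $A$. Theorem~\ref{th:local}(i) now proves (c).

{\it Step 5: The uniform bound.}
This step is deterministic. Let $q_0\le q_1$ be integer constants, chosen below, and fix a cell of level $J$. By (a), one of the $P_0+1$ blocks of levels $(J+lq_1,J+(l+1)q_1]$, $0\le l\le P_0$, carries no patch in this cell. Call this block $(j,j+q_1]$.

Let $Q$ be any cell of level $j$ within the fixed cell, and let $v$ be the label inherited by its children. By Lemma~\ref{le:label}, $|v-\gamma_0-p|\le C\delta_n$ on $Q$ for a polynomial $p$ of degree at most $k$. Let $\|p\|$ be its supremum norm on the ball $\|u-u_Q\|\le2s_j$. By equivalence of norms, $\|\nabla p\|\le C\|p\|/s_j$ on this ball.

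At most $P_0$ descendants of $Q$ of level $j+q_0$ have a patch in them. If $q_0$ is large, the others cover at least half of the area of $Q$. On each of these, $\gamma$ is given by $v$, statement (b) applies, and the oscillation of $p$ is at most $C8^{-q_0}\|p\|$. So $|p|\le C_2\tau_{j+q_0}+C\delta_n+C8^{-q_0}\|p\|$ on their union. By \eqref{eq:cell} and \eqref{eq:remez},
\[
\|p\|\le C\big(\tau_{j+q_0}+\delta_n+8^{-q_0}\|p\|\big),
\]
with $C$ independent of $q_0$ and $q_1$. Fix $q_0$ so large that the last term can be absorbed. Then $\sup_Q|v-\gamma_0|\le C_3\tau_j$, where $C_3$ does not depend on $q_1$.

Now fix $q_1\ge q_0$ with $C_3\le\kappa8^{mq_1}$. Every descendant of $Q$ of level $j+q_1$ inherits $v$ and satisfies the hypothesis of (c), since $j+q_1\le J'$ for large $n$. So no proper descendant of $Q$ has a patch, and on $Q$ we have $|\gamma-\gamma_0|\le C_3\tau_{J+P_0q_1}\lesssim\delta_n$. The cells were arbitrary, so $\|\gamma-\gamma_0\|_\infty\lesssim\delta_n$.

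The final smoothing adds at most $n^{-2}$ to the volume error. By Lemma~\ref{le:geom}(a), it adds at most $Cn^{-(\alpha\wedge1)}\lesssim\delta_n$ to the uniform error. The two boundaries are graphs of continuous functions along the same unit speed fibres $t\mapsto\Psi(y,t)$. Their Hausdorff distance is therefore at most $\|\gamma-\gamma_0\|_\infty$, and sliding along the fibres gives an ambient isotopy between the regions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lower}]
By (A1) and Jensen's inequality, the Kullback--Leibler divergence between the laws of the data under $\Gamma$ and $\Gamma'$ is $\lesssim n_*\lambda(\Gamma\sd\Gamma')$. Add to the constant radial function $1/4$ disjoint smooth bumps of radius $s$ and height $\kappa s^\alpha$, where $\kappa$ is small. The resulting regions lie in $\mathcal C$.

For the volume, take $s^\alpha=\epsilon_n$ and $\asymp s^{-m}$ bumps. The Varshamov--Gilbert lemma gives $e^{cs^{-m}}$ regions with mutual distances at least $c\kappa\epsilon_n$ and mutual divergences at most $C\kappa s^{-m}$.

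For the Hausdorff distance, take $s^\alpha=\delta_n$ and regions with one bump each, the centres being separated by a large multiple of $s^{\alpha\wedge1}$. There are at least $n_*^c$ such regions. Their boundaries are at mutual distance at least $\kappa\delta_n$, and their mutual divergences are at most $C\kappa\log n_*$.

In both cases, Fano's lemma \cite[Chapter 2]{Tsy} gives the claim for $\kappa$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:gp}]
Let $0\le\varphi\le1$ be smooth and supported in $[-1,1]$, with $\varphi(0)=1$. Take $\gamma_0(\omega)=1/4+s^\alpha\varphi(\omega/s)$ with $s=\kappa(n\log n)^{-1/(\alpha+2)}$. For $\sigma\in[1,2]$ the constant $1/4$ has bounded norm in the reproducing kernel Hilbert space. The small ball estimate of \cite[Lemmas 4.3 and 4.6]{LG} therefore gives $\Pi(\|\gamma-1/4\|_\infty\le1/n)\ge e^{-C\log^2n}$. On this event $\lambda(\Delta)\lesssim s^{\alpha+1}$. By Theorem~\ref{th:local}(i) with $U=T$, events of prior probability at most $\exp(-Cns^{\alpha+1})$ are negligible. Hence we may assume that $\sigma\le\bar\sigma=C'ns^{\alpha+1}$, with $C'$ independent of $\kappa$.

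Given $\sigma$, the sine and cosine coefficients of frequency $j$ have variance $2e^{-2\sigma^2}I_j(2\sigma^2)$, where $I_j$ is the modified Bessel function \cite[Lemma 4.2]{LG}. The identity $\sum_jI_j(2\sigma^2)t^j=e^{\sigma^2(t+1/t)}$ at $t=e^{1/\bar\sigma}$ bounds this variance by $Ce^{-j/\bar\sigma}$. Let $q=C\bar\sigma\log n$ with $C$ large. Outside an event of prior probability $e^{-n}$, every coefficient of frequency $j>q$ has modulus at most $e^{-j/(4\bar\sigma)}$. Then $\gamma$ is within $1/n$ of a trigonometric polynomial $p$ of degree at most $q$.

If $\|\gamma-\gamma_0\|_\infty\le s^\alpha/4$, then $\|p-1/4\|_\infty\le2s^\alpha$ and $p(0)-p(s)\ge s^\alpha/3$. Bernstein's inequality for trigonometric polynomials gives $1/3\le4\pi qs\le C\kappa^{\alpha+2}$, which is false for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:geom}]
For the radial frame, (a) follows from the definition of the class and Taylor's theorem. Consider the general prior. We use the following facts about a boundary of reach at least $r$ \cite[Section 4]{Fed}. The map $\Psi$ is a diffeomorphism from $M\times(-r,r)$ onto $\{|d_\Omega|<r\}$, with $d_\Omega(\Psi(y,t))=t$. For $|t|\le3w$, its differential and the inverse of its differential are bounded by absolute constants. The open ball of radius $r$ centred at $y-r\nn(y)$ lies in $\Omega$.

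(a) Since $r\to0$ and $\nabla G$ is uniformly continuous, $\Gamma_0$ is flat at the scale $r$. That is, uniformly in $x\in\partial\Gamma_0$ with outer normal $e$, and for $\|x'-x\|\le3r$,
\begin{equation}\label{eq:flat}
G(x')=\|\nabla G(x)\|\{\langle x'-x,e\rangle+o(r)\},\qquad\nabla G(x')=\nabla G(x)+o(1).
\end{equation}
In particular, a ball of radius $w$ centred in $\Gamma_0$ has at least a third of its volume in $\Gamma_0$, and the same holds for the complement. Admissibility says that $\Gamma_0\sd\Omega$ has volume at most $2w^{d+1}=o(w^d)$ in $\{|d_\Omega|>w\}$. It follows that
\[
\{d_\Omega\le-2w\}\subset\Gamma_0\subset\{d_\Omega<2w\}.
\]
So for each $y\in M$ there is a point $x=\Psi(y,t)\in\partial\Gamma_0$ with $|t|\le2w$. The point $x'=y-r\nn(y)+(r-2w)e$ has $d_\Omega(x')\le-2w$, and therefore lies in $\Gamma_0$. By \eqref{eq:flat}, $r\langle\nn(y),e\rangle\ge r-4w-o(r)\ge r/2$. Hence $\partial_tG(\Psi(y,t))\ge c$ for $|t|\le3w$. Thus the zero $t=\gamma_0(y)$ is unique, $|\gamma_0|\le2w$, and $\Gamma_0=\Gamma(\gamma_0)$. By the implicit function theorem, the gradient of $\gamma_0$ is bounded by $C$.

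Let $Q\in\cQ_j$, and let $\widetilde G$ be the Taylor polynomial of $G$ of degree $k-1\ge1$ at $\Psi(y_Q,\gamma_0(y_Q))$. Work on the set $\|u-u_Q\|\le2s_j$, $|t-\gamma_0(y_Q)|\le Cs_j$, with $C$ large. There $|(G-\widetilde G)\circ\Psi|\lesssim s_j^\alpha$, the first derivatives of $\widetilde G\circ\Psi$ are bounded, and $\partial_t(\widetilde G\circ\Psi)\ge c$. So $\widetilde G\circ\Psi=0$ has a smooth solution $t=\tilde\gamma(u)$, with $|\tilde\gamma-\gamma_0|\lesssim s_j^\alpha$. By the choice of $r_N$ and implicit differentiation, the derivatives of $\tilde\gamma$ up to order $k+1$ are at most $(\log N)^C$. Its Taylor polynomial of degree $k$ therefore has error at most $(\log N)^Cs_j^{k+1}\le s_j^\alpha$, because $s_j\le e^{-\sqrt{\log N}}$. This is the required polynomial.

(b) Let $G_r$ be the convolution of $G$ with a smooth even probability kernel of radius $r$. Since $\alpha>1$,
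\[
\|G_r-G\|_\infty=o(r),\qquad\|\nabla G_r-\nabla G\|_\infty=o(1),\qquad\|\nabla^2G_r\|_\infty=o(1/r).
\]
Put $\Omega'=\{G_r\le0\}$. Both gradients are bounded below where $|G|$ is small. So $\Gamma_0\sd\Omega'$ lies within $o(r)$ of each of the two boundaries, and $\Omega'\subset(1-2r)T$. For $y,y'\in\partial\Omega'$, Taylor's theorem bounds the distance from $y'$ to the tangent plane at $y$ by $o(1/r)\|y'-y\|^2$. A bound of $\|y'-y\|^2/(2r)$ for all such pairs is equivalent to reach at least $r$ \cite[Theorem 4.18]{Fed}. Hence some frame has $|d_\Omega-d_{\Omega'}|\le w/4$ on $T$. In this frame $V(\Gamma_0)=0$ and $|\gamma_0|\le w/2$.

Finally, $M$ is the image of $\partial\Gamma_0$ under the nearest point projection, whose differential is bounded. The area of $\partial\Gamma_0$ is at most $C$, since it is covered by a bounded number of balls in each of which it is a graph of bounded slope.
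\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:mass}]
Use the radial frame, or the frame of Lemma~\ref{le:geom}(b), so that $|\cQ_j|\lesssim s_j^{-m}$. Let $i$ be the least integer with $Ns_i^{\alpha+m}\le1$, and put $\beta=\beta_i$. Then $0\le\beta\le\alpha$, $s_i^{-m}\asymp D_N$ and $s_i^\beta\asymp D_N/N$. Let $C_0$ be the constant in the polynomial approximation of Lemma~\ref{le:geom}(a). We construct partial sums $g_j$ of \eqref{eq:series}, of degree at most $k$ on each cell of level $j$, such that
\begin{equation}\label{eq:induct}
\|g_j-\gamma_0\|_\infty\le\{C_0+(k+1)^m\}s_j^\beta .
\end{equation}
At level $j_0$, round the coefficients of the approximating polynomials to $N^{-1}\mathbb Z$. Given $g_{j-1}$ and $Q\in\cQ_j$, let $p$ be the approximating polynomial on $Q$. Then $|p-g_{j-1}|\lesssim s_j^\beta$ on $Q$. By \eqref{eq:remez}, the coefficients of $s_j^{-\beta}(p-g_{j-1})$ in the variable $(u-u_Q)/(2s_j)$ are bounded by a constant. Rounding them to integers defines $p_Q$ and gives \eqref{eq:induct}.

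Thus $g_i\in\mathcal E_{i,\ell}$ for a constant $\ell$, and
\[
\log|\mathcal E_{i,\ell}|\lesssim s_{j_0}^{-m}\log N+\sum_{j\le i}s_j^{-m}\lesssim D_N.
\]
The configuration with this frame, this series and no patches has $\Phi=1$ and $\lambda(\Delta)\lesssim D_N/N$. Its probability is at least $e^{-CD_N}$.

For the second claim, bound $e^{-\Phi}$, the probability of a frame and the probability of no patch by $1$, and bound the normalizing constant below by $1/(4e)$. In each frame, the square roots of the probabilities of the series sum to at most $1+\sum_{i,\ell}\exp(-e^\ell s_i^{-m}/2)\le2$. Each cell contributes a factor of at most $1+|\cQ|^{-1}\sum_\ell|\cP_\ell|^{-1}\le1+|\cQ|^{-1}$, and the product of these factors is at most $e$. There are at most $\log N$ frames.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:label}]
By Lemma~\ref{le:geom}(a), it suffices to prove both claims for $v$ in place of $v-\gamma_0$. The derivatives up to order $k+1$ of a polynomial in $\cP_\ell$, $\ell\le\log N$, are $N^{o(1)}$ on the unit ball. On a cell of level $J$ its oscillation is therefore at most $N^{o(1)}s_J$, and the error of its Taylor polynomial of degree $k$ is at most $N^{o(1)}s_J^{k+1}\le s_J^\alpha$. This settles the patches and the first sum in \eqref{eq:series}.

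For the second sum, the hypothesis gives $i\le3J/2$ and
\[
s_i^{\beta_i-\alpha}=(s_i^{-m}/D_N)^{(\alpha+m)/m}\le Ce^{-\ell}.
\]
Raising this to the power $j/i$ gives $s_j^{\beta_i}\le Cs_j^\alpha e^{-\ell j/i}$ for $j\le i$. On a cell of level $J$, approximate the term of level $j$ by its Taylor polynomial of degree $k$ if $j\le J$, and by zero if $j>J$. The error is at most
\[
C\ell^{m+k+2}e^{-\ell j/i}\,s_j^\alpha\min\{1,(s_J/s_j)^{k+1}\}.
\]
For $j\ge J/2$ we have $j/i\ge1/3$, so the factor involving $\ell$ is bounded, and these errors sum to $O(s_J^\alpha)$. For $j<J/2$ they sum to at most $(\log N)^Cs_J^{\alpha+1/2}$, since $k+1-\alpha\ge1$. This proves the first claim.

In the same way, the oscillation of the term of level $j$ is at most
\[
(\log N)^Cs_j^\alpha\min\{1,s_J/s_j\}\le(\log N)^Cs_J^{\alpha\wedge1}.
\]
Summing over the $O(\log N)$ levels proves the second claim.
\end{proof}

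\end{document}
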